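\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}\def\>{\rangle}
\def\eps{\varepsilon}\def\wh{\widehat}
\def\bN{\mathbb N}\def\bT{\mathbb T}\def\bZ{\mathbb Z}
\def\cS{\mathscr S}\def\cJ{\mathcal J}
\DeclareMathOperator{\osc}{osc}
\newcommand{\var}[2]{\|#1\|_{#2\text{-}\mathrm{var}}}

\begin{document}
\title{The roughness exponent and the Gladyshev estimator\\ without the reverse Jensen condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

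\begin{abstract}
Han and Schied proved that a continuous function satisfying their reverse Jensen condition has the dyadic roughness exponent $R$ if and only if its Gladyshev estimates converge to $R$. We show that no such condition is needed when both properties are required along all well-spread partition sequences, that is, sequences with $N$ cells and mesh $N^{-1+o(1)}$. The equivalence then holds for every non-constant continuous function if $R\le1/2$, and for every $R\in[0,1]$ if squared increments are replaced by absolute increments. For the quadratic estimator and $R>1/2$, we identify the exact additional requirement. We also show that one reverse Jensen inequality, of a single suitable order, turns convergence of the dyadic estimates into consistency along all well-spread sequences, and we find the sharp range of orders. Finally, for $0<R<1$, we give a necessary and sufficient condition for an arbitrary partition sequence to preserve the roughness exponent on each of the resulting function classes.
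\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 26A45, 26A30, 60G17, 62G05

\section{Introduction}

The roughness of a continuous trajectory can be read off from the power sums of its increments. These are the sums that enter the pathwise It\^o calculus of F\"ollmer~\cite{Foellmer} and Cont and Perkowski~\cite{ContPerkowski}. For $x\in C[0,1]$, a partition $\pi=\{0=t_0<\dots<t_N=1\}$, and $p>0$, let
$$\<x\>^{(p)}_\pi:=\sum_{k=0}^{N-1}|x(t_{k+1})-x(t_k)|^p.$$
Following Han and Schied~\cite{HS}, we say that $x$ admits the \emph{roughness exponent} $R\in[0,1]$ along a sequence $(\pi_n)$ of partitions if
\begin{equation}\label{eq:def}
\lim_{n\uparrow\infty}\<x\>^{(p)}_{\pi_n}=\begin{cases}0&\text{for }p>1/R,\\ \infty&\text{for }p<1/R.\end{cases}
\end{equation}
The Gladyshev estimator, which originates in~\cite{Gladyshev}, tries to recover $R$ from the single power $p=2$, by solving $\<x\>^{(2)}_\pi=N^{1-2R}$.

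The main result of~\cite{HS}, Theorem~2.4, concerns the dyadic partitions. It states that $x$ admits the roughness exponent $R$ if and only if the Gladyshev estimates converge to $R$, provided that $x$ satisfies the \emph{reverse Jensen condition}. This condition requires that the power means of the increments, of all orders $p\ge1$, agree up to subexponential factors. It cannot simply be dropped~\cite[Proposition~4.4]{HS}. There is also a version for well-balanced refining partitions~\cite[Theorem~9.2]{HS}, in which the condition is imposed anew for each partition sequence.

Our main result, Theorem~\ref{thm:main}, shows that the condition is needed only because one partition sequence has been singled out. Call $(\pi_n)$ \emph{well-spread} if $\pi_n$ has $N_n$ cells and mesh $N_n^{-1+o(1)}$. Then the following holds for every non-constant $x\in C[0,1]$ and every $R\le1/2$.
\begin{quote}
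\emph{The function $x$ admits the roughness exponent $R$ along all well-spread sequences if and only if its Gladyshev estimates converge to $R$ along all well-spread sequences.}
\end{quote}
For the estimator based on absolute increments, this is true for all $R\in[0,1]$. The theorem also settles the quadratic case for $R>1/2$, and it describes the functions in question without reference to a partition sequence. It is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

In Section~\ref{sec:RJ}, we return to dyadic observations. For $R>0$, Theorem~\ref{thm:RJ} weakens the hypothesis of~\cite[Theorem~2.4]{HS} to an inequality of one order. At the same time, it extends the conclusion to all well-spread sequences. The range of admissible orders is sharp. In Section~\ref{sec:reg}, we consider arbitrary partition sequences. Theorem~\ref{thm:reg} determines exactly which of them preserve the roughness exponent, for a scale of function classes that runs from the class of Theorem~\ref{thm:main} to the class of Han and Schied. We do not study rates of convergence.

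Several other works are close to ours. Norvai\v sa and Salopek~\cite{NS} estimate the classical $p$-variation index, using the Gladyshev estimator in Gaussian models and oscillation sums under a hypothesis on the box dimension of the graph. Das and Kim~\cite{DasKim} characterize boundedness of $\<x\>^{(p)}_{\pi_n}$ through Schauder coefficients. Das and Esser~\cite{DasEsser} identify the corresponding critical index with the classical variation index and with a Besov index, for H\"older functions and balanced refining sequences with bounded mesh ratios. That index involves only $\limsup_n\<x\>^{(p)}_{\pi_n}$, whereas \eqref{eq:def} requires divergence along the whole sequence. Das and Schied~\cite{DasSchied} obtain its almost sure invariance for random signed Takagi--Landsberg bridges along suitable deterministic sequences. Cont~\cite{Cont} shows that, under a self-averaging hypothesis, the $p^{\rm th}$ variation itself is invariant under perturbations of uniform grids. Cont and Das~\cite{ContDas} prove pathwise consistency of a different estimator along refining partitions, under two-sided bounds on the critical power sums. Theorem~\ref{thm:main} assumes neither H\"older continuity nor bounds at the critical power, and its partitions need not be balanced or refining.

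\section{The roughness exponent along well-spread partitions}\label{sec:main}

Throughout, $x\in C[0,1]$ is non-constant and $\omega_x$ is its modulus of continuity. Intervals are closed, nondegenerate subintervals of $[0,1]$. For an interval $A=[a,b]$, we write $|A|:=b-a$, $\Delta_Ax:=x(b)-x(a)$, and $\osc(x,A):=\max_Ax-\min_Ax$. The \emph{cells} of a partition $\pi$ are the intervals between its consecutive points. Their number is $N(\pi)$, and their maximal length is the mesh $|\pi|$. A \emph{partition sequence} is any sequence $(\pi_n)$ of partitions with $1>|\pi_n|\to0$. The dyadic partitions are $\bT_n:=\{k2^{-n}:0\le k\le2^n\}$.

\begin{definition}
A partition sequence $(\pi_n)$ is \emph{well-spread} if $\log|\pi_n|/\log N(\pi_n)\to-1$.
\end{definition}

There is no lower bound on the length of the cells. Examples are the equidistant grids, the well-balanced sequences of~\cite[Section~9]{HS}, and, almost surely, the partitions generated by independent uniformly distributed sampling times.

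For $p\in[1,\infty)$, we define the \emph{Gladyshev estimator of order $p$}, and its limiting case, by
\begin{equation}\label{eq:est}
\wh R^{(p)}_\pi(x):=\frac1p-\frac{\log\<x\>^{(p)}_\pi}{p\log N(\pi)},\qquad
\wh R^{(\infty)}_\pi(x):=-\frac{\log\max_J|\Delta_Jx|}{\log N(\pi)},
\end{equation}
where $J$ runs through the cells of $\pi$ and $\log0=-\infty$. The classical estimator has order $2$. For the dyadic estimates, we write
$$r_n(p):=\wh R^{(p)}_{\bT_n}(x).$$
We say that $x$ has \emph{finite $v$-variation} if $\var xv:=\sup_\pi(\<x\>_\pi^{(v)})^{1/v}<\infty$, where the supremum is over all partitions. Finally, let
$$I_x(h):=\int_0^{1-h}|x(t+h)-x(t)|\,dt,\qquad 0<h<1.$$

\begin{theorem}\label{thm:main}
Let $x\in C[0,1]$ be non-constant, $R\in[0,1]$, and $p\in[1,\infty)$. Consider the following statements.
\begin{itemize}
\item[\rm(A)] $x$ admits the roughness exponent $R$ along every well-spread sequence.
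\item[\rm(B$_p$)] $\wh R^{(p)}_{\pi_n}(x)\to R$ for every well-spread sequence $(\pi_n)$.
\item[\rm(C)] $x$ has finite $v$-variation for all $v>1/R$, and $I_x(h)=h^{R+o(1)}$ as $h\downarrow0$.
\end{itemize}
Then the following assertions hold.
\begin{enumerate}[\rm(a)]
\item If $pR\le1$, then {\rm(A)} and {\rm(B$_p$)} are equivalent.
\item If $pR>1$, then {\rm(B$_p$)} holds if and only if {\rm(A)} holds and $r_n(p)\to R$.
\item If $R>0$, then {\rm(A)} and {\rm(C)} are equivalent.
\end{enumerate}
\end{theorem}

In particular, (B$_2$) implies (A) for every $R$. The converse holds for $R\le1/2$, which is the range relevant for rough volatility. The theorem is sharp in three respects. The requirement $r_n(p)\to R$ in (b) cannot be omitted for any pair with $pR>1$ (Example~\ref{ex:mono}). The equivalence in (a) fails if only well-balanced sequences are admitted (Example~\ref{ex:thin}). And if $N(\pi_n)$ may be as large as $|\pi_n|^{-1-\eps}$ for a fixed $\eps>0$, then no function satisfies (A) or (B$_p$) with $R<1$ (Remark~\ref{rem:threshold}).

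\section{Partitions with extreme variation}\label{sec:proof}

To prove Theorem~\ref{thm:main}, we construct well-spread partitions that make the power sums of all orders small at once, and others that make them all large. The first construction is governed by
$$L_x(h):=\inf\big\{\<x\>^{(1)}_\pi:|\pi|\le h\big\}.$$
By considering partition points near a maximizer and a minimizer of $x$, we get
\begin{equation}\label{eq:Lpos}
\liminf_{h\downarrow0}L_x(h)\ge\osc(x,[0,1])>0.
\end{equation}
We will also use the inequality
\begin{equation}\label{eq:uv}
\<x\>^{(v)}_\pi\le\omega_x(|\pi|)^{v-u}\<x\>^{(u)}_\pi,\qquad 0<u<v.
\end{equation}
It has two consequences for every partition sequence. First, $\<x\>^{(u)}_{\pi_n}\to\infty$ for $u<1$, by \eqref{eq:Lpos}. Second, if $x$ has finite $u$-variation, then $\<x\>^{(v)}_{\pi_n}\to0$ for $v>u$.

\begin{proposition}\label{prop:low}
For $R\in[0,1]$ and $p\in[1,\infty)$, the following are equivalent.
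\begin{enumerate}[\rm(i)]
\item $L_x(h)\ge h^{R-1+o(1)}$ as $h\downarrow0$.
\item $\<x\>^{(v)}_{\pi_n}\to\infty$ for all $v<1/R$ and all well-spread sequences.
\item $\limsup_n\wh R^{(p)}_{\pi_n}(x)\le R$ for all well-spread sequences.
\end{enumerate}
\end{proposition}

The proof uses a quantitative form of the classical device by which the quadratic variation of a continuous function can be made to vanish; see Freedman~\cite[pp.~47--48]{Freedman}.

\begin{lemma}\label{lem:refine}
For every partition $\pi$ and $K\in\bN$, there is a partition $\pi'\supset\pi$ with $K\le N(\pi')\le N(\pi)+K$ and
$\<x\>^{(v)}_{\pi'}\le K^{1-v}(\<x\>^{(1)}_\pi)^v$ for all $v\ge1$.
\end{lemma}

\begin{proof}
Let $V:=\<x\>^{(1)}_\pi$; the lemma will only be used, and is only asserted, for $V>0$. By the intermediate value theorem, each cell $J$ can be split into $1\vee\lceil K|\Delta_Jx|/V\rceil$ cells over which $x$ has equal increments. The new increments have modulus at most $V/K$, and their moduli still add up to $V$. Both claims follow.
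\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Suppose that (i) holds and $(\pi_n)$ is well-spread. For $v\ge1$, Jensen's inequality gives
$$\<x\>^{(v)}_{\pi_n}\ge N(\pi_n)^{1-v}L_x(|\pi_n|)^v\ge N(\pi_n)^{1-vR+o(1)}.$$
This yields (iii). It also yields (ii), since the case $v<1$ is automatic.

Now suppose that (i) fails. Then there are $r>R$, numbers $h_n\downarrow0$, and partitions $\pi_n$ with $|\pi_n|\le h_n<1$ and $\<x\>^{(1)}_{\pi_n}<h_n^{r-1}$. By \eqref{eq:Lpos}, we have $r\le1$, and we may assume $L_x(h_n)>0$. Delete points from $\pi_n$ as long as the mesh stays at most $h_n$. This does not increase $\<x\>^{(1)}_{\pi_n}$. Afterwards, any two adjacent cells have total length greater than $h_n$, and so $N(\pi_n)\le2/h_n+1$. Lemma~\ref{lem:refine} with $K=\lceil1/h_n\rceil$ yields partitions $\pi_n'$ with
$$|\pi_n'|\le h_n,\qquad 1/h_n\le N(\pi'_n)\le5/h_n,\qquad \<x\>^{(v)}_{\pi_n'}\le h_n^{vr-1}\quad\text{for all }v\ge1.$$
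The sequence $(\pi_n')$ is well-spread. Taking $v=1/r$ shows that (ii) fails. Taking $v=p$ gives $\liminf_n\wh R^{(p)}_{\pi_n'}(x)\ge r$, so (iii) fails.
\end{proof}

The second construction rests on counting large increments, as in Chanturiya's modulus of variation~\cite{Chanturiya}. The point is that half of any $K$ non-overlapping intervals are short enough to be cells of a partition with $O(K)$ cells and mesh $O(1/K)$.

\begin{proposition}\label{prop:up}
For $R\in[0,1]$ and $p\in[1,\infty)$, consider the following statements.
\begin{enumerate}[\rm(i)]
\item $x$ has finite $v$-variation for all $v>1/R$.
\item $\<x\>^{(v)}_{\pi_n}\to0$ for all $v>1/R$ and all well-spread sequences.
\item $\liminf_n\wh R^{(p)}_{\pi_n}(x)\ge R$ for all well-spread sequences.
\end{enumerate}
Then {\rm(iii)}$\,\Rightarrow\,${\rm(i)}$\,\Leftrightarrow\,${\rm(ii)}. If $pR\le1$, all three are equivalent.
\end{proposition}

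\begin{proof}
For $R=0$, statements (i) and (ii) are vacuous, and (iii) holds because $x$ is bounded. So let $R>0$. Statement (i) implies (ii) by \eqref{eq:uv}. If $pR\le1$ and $v>1/R$, H\"older's inequality gives $\<x\>^{(p)}_\pi\le N(\pi)^{1-p/v}\var xv^p$. Hence (i) implies $\liminf_n\wh R^{(p)}_{\pi_n}(x)\ge1/v$, and (iii) follows.

It remains to show that (ii) and (iii) both fail if $\var xv=\infty$ for some $v>1/R$. Fix $w\in(1/R,v)$. We claim that, for infinitely many $K$, there are $K$ non-overlapping intervals $A$ with $|\Delta_Ax|\ge K^{-1/w}$. Otherwise there is $K_0$ such that, for every partition and all $K\ge K_0$, the $K^{\rm th}$ largest absolute increment is less than $K^{-1/w}$. This gives the contradiction
$$\var xv^v\le K_0\osc(x,[0,1])^v+\sum_{K\ge1}K^{-v/w}<\infty.$$

For such a $K$, at least $K/2$ of the intervals have length at most $2/K$. Keep these as cells. Their complement has at most $K+1$ components, and we split a component of length $\ell$ into $\lceil\ell K/2\rceil$ equal cells. The resulting partition $\pi$ satisfies
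$$|\pi|\le2/K,\qquad K/2\le N(\pi)\le4K,\qquad\<x\>^{(u)}_\pi\ge\tfrac12K^{1-u/w}\quad\text{for all }u>0.$$
As $K\uparrow\infty$, these partitions form a well-spread sequence. Taking $u=w$ shows that (ii) fails. Taking $u=p$ shows that the upper limit of the estimates is at most $1/w<R$, so (iii) fails.
\end{proof}

Next we compare $I_x$ with sums of increments. The general form of the following lemma will be needed in Section~\ref{sec:reg}. Note first that writing $t=a+kH$ with $a\in[0,H)$ gives
\begin{equation}\label{eq:Lv}
\int_0^{1-H}|x(t+H)-x(t)|^v\,dt\le H\var xv^v.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $v>1$, $C:=2\var xv<\infty$, and $H,\ell\in(0,1)$. Let $\pi$ be a partition whose cells longer than $\ell$ have total length $\beta$. Suppose that $[0,1]$ is covered by a set $\cJ$ of cells of $\pi$ together with finitely many intervals $A_i$ of length at most $H$. Then
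$$I_x(H)\le H\sum_{J\in\cJ}|\Delta_Jx|+2H\sum_i\osc(x,A_i)+C\ell^{1/v}+C\beta^{1-1/v}H^{1/v}.$$
\end{lemma}

\begin{proof}
Let $y$ arise from $x$ by linear interpolation on each cell in $\cJ$. Since $y$ is continuous, $|y(t+H)-y(t)|$ is at most the Lebesgue measure of $y([t,t+H])$. A point outside the cells of $\cJ$ lies in some $A_i$, and $y=x$ at such a point. Hence
$$|y(t+H)-y(t)|\le\sum_{J\in\cJ}|\Delta_Jx|\frac{|J\cap[t,t+H]|}{|J|}+\sum_{i:\,A_i\cap[t,t+H]\ne\emptyset}\osc(x,A_i).$$
Integration shows that $I_y(H)$ is bounded by the first two terms in the assertion.

Let $B$ be the union of the cells longer than $\ell$. By Jensen's inequality,
$$\int_{[0,1]\setminus B}|x-y|\,dt\le\sum_{|J|\le\ell}|J|\osc(x,J)\le\Big(\sum_{|J|\le\ell}|J|\osc(x,J)^v\Big)^{1/v}\le\ell^{1/v}\var xv,$$
where the sums run over cells of $\pi$. So the points $t$ with $t\notin B$ and $t+H\notin B$ contribute at most $I_y(H)+C\ell^{1/v}$ to $I_x(H)$. The remaining points have measure at most $2\beta$. By H\"older's inequality and \eqref{eq:Lv}, they contribute at most $C\beta^{1-1/v}H^{1/v}$.
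\end{proof}

\begin{lemma}\label{lem:LI}
Let $R\in(0,1]$, and let $x$ have finite $v$-variation for all $v>1/R$. Then the following are equivalent:
$$\text{\rm(i) } L_x(h)\ge h^{R-1+o(1)};\qquad\text{\rm(ii) } I_x(h)=h^{R+o(1)};\qquad\text{\rm(iii) } I_x(2^{-m})\ge2^{-mR+o(m)}.$$
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Averaging over the partitions $\{0,1\}\cup((a+h\bZ)\cap[0,1])$ with $a\in[0,h)$ gives $L_x(h)\le I_x(h)/h+2\omega_x(h)$. By \eqref{eq:Lpos}, we get $I_x(h)\ge hL_x(h)/2$ for small $h$. On the other hand, \eqref{eq:Lv} gives $I_x(h)\le h^{1/v}\var xv$ for all $v>1/R$.

(ii)$\Rightarrow$(iii) is obvious.

(iii)$\Rightarrow$(i): Fix $\eta\in(0,1)$ and $v$ with $(1-\eta)R<1/v<R$. For small $h$, let $H$ be the power of $2$ in $[h^{1-\eta},2h^{1-\eta})$. Apply Lemma~\ref{lem:compare} to partitions of mesh at most $h$, with $\ell=h$ and with $\cJ$ consisting of all cells. This gives $I_x(H)\le HL_x(h)+Ch^{1/v}$. The last term is $o(I_x(H))$, and so $L_x(h)\ge h^{(1-\eta)(R-1)+o(1)}$. Now let $\eta\downarrow0$.
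\end{proof}

Our last tool is a version of the embedding of Besov spaces into spaces of finite variation; compare~\cite{FrizVictoir,Rosenbaum}. We include its short proof. For $p\in(1,\infty]$ and $R\in[1/p,1]$, put
\begin{equation}\label{eq:kd}
\kappa:=1-\frac1p,\qquad d:=\frac{R-1/p}{1-1/p},\qquad\text{so that}\quad\kappa(1-d)=1-R.
\end{equation}
Let $V_m(x)$ be the $\ell^p$-norm of the vector of increments of $x$ along $\bT_m$. For $m\ge1$, we have $V_m(x)=2^{m(1/p-r_m(p))}$.

\begin{lemma}\label{lem:chain}
Let $p\in(1,\infty]$, $R\in(1/p,1]$, and $\liminf_nr_n(p)\ge R$. Then $x$ has finite $v$-variation for all $v>1/R$. Moreover, for $\alpha\in(1/p,R)$ and $\sigma\in(0,d)$, there is $C$ such that all finite families of non-overlapping intervals $A_i$ satisfy
\begin{align}
\big\|\big(|A_i|^{1/p-\alpha}\osc(x,A_i)\big)_i\big\|_{\ell^p}&\le C,\label{eq:chain1}\\
\sum_i\osc(x,A_i)&\le C\Big(\sum_i|A_i|^\sigma\Big)^\kappa.\label{eq:chain2}
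\end{align}
\end{lemma}

\begin{proof}
Let $c_{i,m}$ be the maximum of $|\Delta_Dx|$ over the cells $D\subset A_i$ of $\bT_m$, and zero if there is no such cell. An interval with dyadic endpoints is a finite non-overlapping union of dyadic cells, at most two from each generation. By continuity, $\osc(x,A_i)\le2\sum_{m\ge0}c_{i,m}$. If $c_{i,m}\ne0$, then $|A_i|\ge2^{-m}$. Also, $\|(c_{i,m})_i\|_{\ell^p}\le V_m(x)$. By Minkowski's inequality, the left-hand side of \eqref{eq:chain1} is therefore at most $2\sum_m2^{m(\alpha-1/p)}V_m(x)$. This series converges because $\alpha<R$.

H\"older's inequality and \eqref{eq:chain1} with $\alpha=1/p+\sigma\kappa$ give \eqref{eq:chain2}. With $\alpha=1/v$ and $v\in(1/R,p)$, they give $\sum_i\osc(x,A_i)^v\le C^v(\sum_i|A_i|)^{1-v/p}\le C^v$. So $x$ has finite $v$-variation for these $v$, and hence for all larger $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
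Statement (A) is the conjunction of the statements (ii) in Propositions~\ref{prop:low} and~\ref{prop:up}, and (B$_p$) is the conjunction of the statements (iii). This proves (a) and shows that (B$_p$) always implies (A). Part (c) follows from the two propositions and Lemma~\ref{lem:LI}.

Since $(\bT_n)$ is well-spread, (B$_p$) also implies $r_n(p)\to R$. Conversely, suppose that $pR>1$, that (A) holds, and that $r_n(p)\to R$. Let $(\pi_n)$ be well-spread. Proposition~\ref{prop:low} gives $\limsup_n\wh R^{(p)}_{\pi_n}(x)\le R$. For $\alpha\in(1/p,R)$, inequality \eqref{eq:chain1} gives
$$\<x\>^{(p)}_{\pi_n}\le C^p|\pi_n|^{\alpha p-1}=N(\pi_n)^{1-\alpha p+o(1)}.$$
Hence $\liminf_n\wh R^{(p)}_{\pi_n}(x)\ge\alpha$. Letting $\alpha\uparrow R$ proves (b).
\end{proof}

\begin{remark}\label{rem:threshold}
Let $x$ satisfy (A) with $R<1$, so that $r_n(1)\to R$. Given $\eps>0$, apply Lemma~\ref{lem:refine} to $\bT_n$ with $K=\lfloor2^{n(1+\eps)-1}\rfloor$. For large $n$, we obtain partitions with $N(\pi_n)\le|\pi_n|^{-1-\eps}$ and $\<x\>^{(v)}_{\pi_n}\le N(\pi_n)^{1-vR'+o(1)}$ for all $v\ge1$, where $R':=(R+\eps)/(1+\eps)>R$. Along this sequence, $x$ does not admit the roughness exponent $R$, and no Gladyshev estimator of finite order converges to $R$.
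\end{remark}

\section{The connection with the reverse Jensen condition}\label{sec:RJ}

Statements (A) and (B$_p$) involve partitions that may depend on $x$. We now show how they can be verified from dyadic data alone. In this section, $x$ is not affine. Its Faber--Schauder expansion is
$$x(t)=x(0)+(x(1)-x(0))t+\sum_{m=0}^\infty\sum_{k=0}^{2^m-1}\theta_{m,k}e_{m,k}(t),$$
where $e_{m,k}(t)=2^{-m/2}e(2^mt-k)$ and $e(t)=(\min\{t,1-t\})^+$. On $[0,1]$ with Lebesgue measure, define
$$Y_m:=\sum_k\theta_{m,k}e'_{m,k},\qquad G_n:=\Big(\sum_{m<n}Y_m^2\Big)^{1/2},\qquad s_n:=\|G_n\|_2=\Big(\sum_{m<n}\sum_k\theta_{m,k}^2\Big)^{1/2}.$$
The estimator in~\cite{HS} is $\wh R_n(x):=1-\frac1n\log_2s_n$. For $p\in[1,\infty)$, consider the condition
\begin{equation}
\|G_n\|_p=2^{o(n)}s_n.\tag{J$_p$}
\end{equation}
The reverse Jensen condition~\cite[Definition~2.3]{HS} says that (J$_p$) holds for every $p\ge1$. Note that (J$_2$) is always true.

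\begin{theorem}\label{thm:RJ}
Let $R\in(0,1]$.
\begin{enumerate}[\rm(a)]
\item Suppose that $x$ admits the roughness exponent $R$ along $(\bT_n)$. Then $\wh R_n(x)\to R$ if and only if {\rm(J$_{1/R}$)} holds.
\item Suppose that {\rm(J$_p$)} holds for one $p\ne2$ with $p\vee2>1/R$. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $x$ admits the roughness exponent $R$ along $(\bT_n)$.
\item $\wh R_n(x)\to R$.
\item $\wh R^{(2)}_{\pi_n}(x)\to R$ for every well-spread sequence.
\item $x$ admits the roughness exponent $R$ along every well-spread sequence.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem~2.4 of~\cite{HS} provides the ``only if'' part of (a). It also provides the equivalence of (i) and (ii) when (J$_p$) holds for all $p$. Example~\ref{ex:thin} will show that the inequality $p\vee2>1/R$ must be strict.

As an application, consider fractional Brownian motion with Hurst parameter $R\in(0,1)$ and with a drift as in~\cite[Section~5]{HS}. By~\cite[Theorem~5.1]{HS}, almost every sample path satisfies the reverse Jensen condition and (i). So, outside one null set, the Gladyshev estimator is consistent along all well-spread sequences, including those chosen with knowledge of the path.

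The next lemma uses the martingale introduced in~\cite[Section~3]{HS}.

\begin{lemma}\label{lem:mart}
Let $p\in[1,\infty)$ and $a_n(p):=\max_{m<n}\|Y_m\|_p$. Then
$$r_n(p)=1-\tfrac1n\log_2a_n(p)+o(1)=1-\tfrac1n\log_2\|G_n\|_p+o(1).$$
In particular, $\wh R_n(x)-r_n(2)\to0$, and {\rm(J$_p$)} is equivalent to $r_n(p)-r_n(2)\to0$.
\end{lemma}

\begin{proof}
The linear interpolation of $x$ along $\bT_n$ has derivative $Z_n=x(1)-x(0)+\sum_{m<n}Y_m$, and $\|Z_n\|_p=2^{n(1-r_n(p))}$. Since $(Z_n)$ is a martingale, $\|Z_n\|_p$ is nondecreasing. Hence
\begin{equation}\label{eq:Za}
\tfrac12a_n(p)\le\|Z_n\|_p\le|x(1)-x(0)|+na_n(p),\qquad a_n(p)\le\|G_n\|_p\le na_n(p).
\end{equation}
As $x$ is not affine, the nondecreasing sequence $a_n(p)$ is eventually positive. The assertion follows.
\end{proof}

The number $2^{-nr_n(p)}$ is the power mean of order $p$ of the absolute dyadic increments. By the Jensen and H\"older inequalities, $t\mapsto r_n(1/t)$ is therefore nondecreasing and concave on $[0,1]$ for large $n$. Clearly, we also have $r_n(\infty)\ge r_n(p)-1/p$.

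\begin{proposition}\label{prop:dyadic}
Let $R\in(0,1]$ and $p\in(1/R,\infty]$. If $r_n(1)\to R$ and $r_n(p)\to R$, then {\rm(A)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain} and Propositions~\ref{prop:low} and~\ref{prop:up}, it suffices to show that $L_x(h)\ge h^{R-1+o(1)}$. Fix $\eta\in(0,1)$. For small $h$, choose $m$ with $2^{-m}\in[h^{1-\eta},2h^{1-\eta})$. The intervals $A_k:=[k2^{-m}-h,k2^{-m}+h]\cap[0,1]$, $0\le k\le2^m$, are then disjoint. Every partition of mesh at most $h$ has a point in each of them. The triangle inequality and \eqref{eq:chain2} thus give, for $\sigma\in(0,d)$,
$$\<x\>^{(1)}_{\bT_m}\le L_x(h)+2\sum_k\osc(x,A_k)\le L_x(h)+C'h^{\kappa(\sigma-1+\eta)}.$$
The left-hand side equals $h^{R-1+(1-R)\eta+o(1)}$. As $\sigma\uparrow d$, the last exponent tends to $R-1+\kappa\eta$. Since $\kappa>1-R$, the last term is negligible when $\sigma$ is close to $d$. So $L_x(h)\ge h^{R-1+(1-R)\eta+o(1)}$, and we let $\eta\downarrow0$.
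\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RJ}]
Suppose that $x$ admits the roughness exponent $R$ along $(\bT_n)$. We claim that
\begin{equation}\label{eq:crit}
r_n(1/R)\longrightarrow R.
\end{equation}
For $v>1/R$ and large $n$, we have $\<x\>^{(v)}_{\bT_n}\le1$, and so $r_n(1/R)\ge r_n(v)\ge1/v$. Likewise, $r_n(1/R)\le r_n(v)\le1/v$ for $v\in[1,1/R)$ and large $n$. If $R=1$, the upper bound follows from \eqref{eq:Lpos} instead. This proves \eqref{eq:crit}, and (a) follows from Lemma~\ref{lem:mart}.

To prove (b), let $t_1<t_2$ be the numbers $1/p$ and $1/2$ in increasing order. Concavity, (J$_p$), and Lemma~\ref{lem:mart} give
$$0\le r_n(1)-r_n(p\vee2)\le\frac{1-t_1}{t_2-t_1}\,|r_n(p)-r_n(2)|\longrightarrow0.$$
So, if $r_n(u)\to R$ for one $u\in[1,p\vee2]$, then this holds for all such $u$. By \eqref{eq:crit}, (i) therefore implies (ii). If (ii) holds, Proposition~\ref{prop:dyadic} with the order $p\vee2$ yields (A), and then parts (a) and (b) of Theorem~\ref{thm:main} yield (iii). The same theorem shows that (iii) implies (iv). Finally, (iv) implies (i).
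\end{proof}

Both of the following examples perturb the Takagi--Landsberg function $T_R:=\sum_m2^{m(1/2-R)}\sum_ke_{m,k}$, where $R\in(0,1]$. It has $|Y_m|=2^{m(1-R)}$ almost everywhere, so it satisfies (i)--(iv) of Theorem~\ref{thm:RJ}.

\begin{example}\label{ex:mono}
Let $x:=T_R+g$, where $g(0):=0$ and $g(t):=1/(1-\log t)$. Since $g$ increases from $0$ to $1$, the function $x$ has finite $v$-variation for $v>1/R$, and $L_x\ge L_{T_R}-1$. So (A) holds by Propositions~\ref{prop:low} and~\ref{prop:up}, where for $R=1$ we use \eqref{eq:Lpos}. But $x(2^{-n})-x(0)\ge1/(n+1)$, and hence $\limsup_nr_n(p)\le1/p$. Thus (B$_p$) fails whenever $pR>1$. For $R\le1/2$, we see that (B$_2$) holds although (J$_p$) fails for every $p>1/R$.
\end{example}

\begin{example}\label{ex:thin}
Let $R\in(0,1/2]$ and $x:=T_R+z$, where
$$z:=\sum_{m=0}^\infty\frac{2^{m/2}}{(m+1)^2}\sum_{0\le k<2^{\sqrt m}}e_{m,k}.$$
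Then $\|Y_m\|_p$ lies between the maximum and the sum of the two numbers $2^{m(1-R)}$ and $(m+1)^{-2}2^{m(1-1/p)}\lceil2^{\sqrt m}\rceil^{1/p}$. Lemma~\ref{lem:mart} gives $r_n(p)\to R\wedge(1/p)$. So $\wh R_n(x)\to R$, and (J$_p$) holds for all $p\le1/R$. However, \eqref{eq:Za} yields constants $c_p>0$ with
$$\<x\>^{(p)}_{\bT_{m+1}}\ge c_p(m+1)^{-2p}2^{\sqrt m}\longrightarrow\infty\qquad\text{for all }p\ge1.$$
The dyadic roughness exponent of $x$ is therefore $0$.

Now let $R<1/2$, and consider any partition sequence in which all $N$ cells have length $N^{-1+o(1)}$, uniformly. This includes the well-balanced sequences. Put $n:=\lceil\log_2N\rceil$. The generations $m<n$ of $z$ have total variation $N^{o(1)}$. The others are supported in $[0,2^{\sqrt n-n+1}]$, which meets $N^{o(1)}$ cells. Hence $\<z\>^{(2)}_\pi\le N^{o(1)}$, while $\<T_R\>^{(2)}_\pi=N^{1-2R+o(1)}$. So the Gladyshev estimates of $x$ converge to $R$ along all these sequences, although the dyadic roughness exponent is $0$.
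\end{example}

\section{The partition sequences that preserve the roughness exponent}\label{sec:reg}

We now admit all partition sequences. For $R\in(0,1)$ and $p\in[1/R,\infty]$, let
$$\cS_{R,p}:=\big\{x:\text{(A) holds and }r_n(p)\to R\big\}.$$
By Theorem~\ref{thm:main}, $\cS_{R,1/R}$ consists of all functions satisfying (A). For $p>1/R$, Proposition~\ref{prop:dyadic} shows that $x\in\cS_{R,p}$ if and only if $r_n(1)\to R$ and $r_n(p)\to R$. In particular, by Lemma~\ref{lem:mart} and \eqref{eq:crit}, $\cS_{R,\infty}$ consists of the functions that satisfy the reverse Jensen condition and have the dyadic roughness exponent $R$.

\begin{definition}\label{def:reg}
Let $d\in[0,1)$. A partition sequence $(\pi_n)$ is \emph{$d$-regular} if there are numbers $h_n\in(0,1)$ with $h_n\to0$ and the following property. For every $\eps\in(0,1/2]$ there is $\delta\in(0,1)$ such that, for all large $n$ and $h=h_n$,
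\begin{itemize}
\item[(R1)] the cells of $\pi_n$ longer than $h^{1-\eps}$ have total length at most $h^\delta$;
\item[(R2)] $[0,1]$ can be covered by at most $h^{-1-\eps}$ cells of $\pi_n$ together with finitely many intervals $A_i$ satisfying $|A_i|\le h$ and $\sum_i(|A_i|/h)^{(1-\delta)d}\le h^{\delta-1}$.
\end{itemize}
\end{definition}

Condition (R1) says that the undersampled part of $[0,1]$ has small length. Condition (R2) says that the oversampled part is small in the sense of $d$-dimensional Hausdorff content. A well-spread sequence is $d$-regular for every $d$: take $h_n=|\pi_n|$ and no intervals $A_i$.

\begin{theorem}\label{thm:reg}
Let $R\in(0,1)$, $p\in[1/R,\infty]$, and $d=(R-1/p)/(1-1/p)$. For any partition sequence $(\pi_n)$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $(\pi_n)$ is $d$-regular.
\item Every $x\in\cS_{R,p}$ admits the roughness exponent $R$ along $(\pi_n)$.
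\end{enumerate}
\end{theorem}

Thus $d=0$ corresponds to the functions of Theorem~\ref{thm:main}, and $d=R$ to those of~\cite[Theorem~2.4]{HS}. For $R=1$, statement (A) and Proposition~\ref{prop:up} give the exponent $1$ along every partition sequence. We do not treat $R=0$. The next example shows that the condition does depend on $d$.

\begin{example}
Into each interval $[k3^{-n},(k+1)3^{-n}]$, put a rescaled copy of the $n^{\rm th}$ stage of the middle-thirds Cantor construction. Let $\pi_n$ consist of the endpoints of the resulting $6^n$ intervals. We claim that $(\pi_n)$ is $d$-regular if and only if $d>D:=\log_32$.

If $d>D$, take $h_n=3^{-n}$. In (R2), use the gaps of the first $k=\lfloor\eps n\rfloor$ stages as cells and the intervals of stage $k$ as the $A_i$. The sum equals $3^{n-k((1-\delta)d-D)}$, so (R2) holds for small $\delta$. Condition (R1) is trivial.

Conversely, suppose that $(\pi_n)$ is $d$-regular with $d\le D$. The largest gaps have total length $1/3$, so (R1) forces $3^{-n}\le h_n^{1-o(1)}$. Let $\nu$ be the uniform distribution on the $6^n$ intervals. Every interval $A$ satisfies $\nu(A)\le C(|A|+3^{-n(1-D)}|A|^D)$, which is at most $h_n^{1-o(1)}(|A|/h_n)^D$ if $|A|\le h_n$. The cover in (R2) for $\eps=1/2$ thus has $\nu$-measure at most $h_n^{-3/2}6^{-n}+h_n^{\delta-o(1)}$. This tends to zero, a contradiction.
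\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:reg}, {\rm(a)$\Rightarrow$(b)}]
Let $x\in\cS_{R,p}$. By Theorem~\ref{thm:main}, $x$ satisfies (C). In view of \eqref{eq:uv}, we need only show that $\<x\>^{(u)}_{\pi_n}\to\infty$ for $1\le u<1/R$. Fix $\eps\in(0,1/2]$, let $\delta$ be as in Definition~\ref{def:reg}, and write $h=h_n$. Let $\cJ$ be the set of cells in (R2). By shrinking or discarding some of the $A_i$, we may assume that they do not overlap. With $\kappa$ as in \eqref{eq:kd}, we claim that, for large $n$,
\begin{equation}\label{eq:oscsmall}
\sum_i\osc(x,A_i)\le h^{R-1+\delta\kappa/2}.
\end{equation}
If $d=0$, then $\kappa=1-R$ and there are at most $h^{\delta-1}$ intervals. So the sum is at most $\var xv\,h^{(\delta-1)(1-1/v)}$ for every $v>1/R$. If $d>0$, then \eqref{eq:chain2} bounds it by $Ch^{(\sigma+\delta-1)\kappa}$ for every $\sigma\in[(1-\delta)d,d)$. As $v\downarrow1/R$ or $\sigma\uparrow d$, respectively, the exponent tends to $R-1+\delta\kappa$. This proves \eqref{eq:oscsmall}.

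Let $\eta:=\eps\wedge(\delta\kappa/2)$, and apply Lemma~\ref{lem:compare} with $H=h^{1-\eta}$ and $\ell=h^{1-\eta/2}$. Condition (R1) for $\eta/2$ gives $\beta\le h^{\delta'}$ with some $\delta'>0$. Since $I_x(H)=h^{(1-\eta)R+o(1)}$ and $0<R<1$, the last two terms in the lemma are $o(I_x(H))$ if $v>1/R$ is close enough to $1/R$. So is the second term, by \eqref{eq:oscsmall} and $\eta(1-R)<\delta\kappa/2$. Hence, for large $n$,
$$\sum_{J\in\cJ}|\Delta_Jx|\ge\frac{I_x(H)}{2H}=h^{R-1+\eta(1-R)+o(1)}\ge h^{R-1+\eps}.$$
As $\cJ$ has at most $h^{-1-\eps}$ elements, Jensen's inequality gives
$$\<x\>^{(u)}_{\pi_n}\ge h^{(1+\eps)(u-1)}h^{u(R-1+\eps)}=h^{uR-1+\eps(2u-1)}.$$
This tends to infinity if $\eps$ was chosen small enough.
\end{proof}

For the converse, we show that a partition violating (R1) or (R2) can be made to miss oscillations at any prescribed scale. Call $h$ a \emph{median} of $\pi$ if the cells of length at least $h$ have total length at least $1/2$, and so do the cells of length at most $h$. A median exists and is at most $|\pi|$.

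\begin{lemma}\label{lem:block}
Let $\eps\in(0,1/2]$, $\delta\in(0,1/4]$, and $\sigma:=(1-\delta)d$. Suppose that $\pi$ violates {\rm(R1)} or {\rm(R2)}, where $h<1$ is a median of $\pi$. Then for every $H=2^{-i}$ with $i\ge8$ there is a Lipschitz function $f$ on $[0,1]$ such that
\begin{enumerate}[\rm(i)]
\item $|f|\le2H$, and $f$ has total variation at most $2$;
\item $|\Delta_Af|\le2H(|A|/H)^\sigma$ for all intervals with $|A|\le H$;
\item $|\Delta_Jf|\le H^{1+\eps}$ for all cells $J$ of $\pi$;
\item $I_f(H/8)\ge2^{-7}H^{1+2\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu:=\frac12H^{2\delta}$, so that $\mu\ge8H$. We first show that one of the following alternatives holds.
\begin{itemize}
\item[(I)] The cells of length at least $H$ have total length at least $\mu$.
\item[(II)] There is a nondecreasing Lipschitz function $g$ with $g(1)-g(0)\ge\mu$, with $\Delta_Jg\le H^{1+\eps}$ for all cells $J$, and with $\Delta_Ag\le|A|+H^{1-\sigma}|A|^\sigma$ for all intervals $A$.
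\end{itemize}
If $H\le h$, then (I) holds because $h$ is a median. If $H>h^{1-\eps}$, then $h\le H^{1+\eps}$, and (II) holds with $g(t)$ equal to the measure of the part of $[0,t]$ covered by cells of length at most $h$. In the remaining case, $h<H\le h^{1-\eps}$, we have $h^\delta\ge H^{2\delta}$. So (I) holds if (R1) fails.

Suppose instead that (R2) fails. We adapt the standard proof of Frostman's lemma on the line. For $E\subset[0,1]$, let
$$\Phi(E):=\inf\Big\{h^{1+\eps}\,\#\cJ+h\sum_k(|A_k|/h)^\sigma\Big\},$$
where the infimum is over all covers of $E$ by a set $\cJ$ of cells and finitely many intervals $A_k$ of length at most $h$. The set function $\Phi$ is monotone and subadditive, and $\Phi([0,1])\ge h^\delta$ because (R2) fails. Moreover, $\Phi(J)\le h^{1+\eps}$ for each cell $J$. Cutting an interval $A$ into pieces of length $h$ and a remainder gives $\Phi(A)\le\psi(|A|)$, where $\psi(\tau):=\tau+H^{1-\sigma}\tau^\sigma$ and $0^0:=1$.

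Put $g(0):=0$ and $g(t):=\Phi([0,t])$ for $t\in\pi\setminus\{0\}$, and interpolate linearly. Then $0\le g(t')-g(t)\le\Phi([t,t'])$ for points $t<t'$ of $\pi$. For cells $J,J'$, the function $\psi(t'-t)-g(t')+g(t)$ is concave on the polygon $\{(t,t')\in J\times J':t\le t'\}$. It is nonnegative at the vertices, and hence everywhere on the polygon. So (II) holds.

\emph{Construction under {\rm(I)}.} The dyadic intervals of length $H/4$ that lie inside a cell of length at least $H$ have total length at least $\mu/2$. On each of them, let $f$ be the distance to its boundary, and let $f=0$ elsewhere. Then $f$ is $1$-Lipschitz and vanishes on $\pi$, so (i)--(iii) hold. With $a:=H/8$, there are at least $\mu/(4a)$ such intervals. The left half of each contributes $\int_0^a|a-2t|\,dt=a^2/2$ to $I_f(a)$. Hence $I_f(H/8)\ge\mu H/64$, which is (iv).

\emph{Construction under {\rm(II)}.} The increments of $g$ over the intervals $D_k:=[kH,(k+1)H]$, $0\le k<2^i$, are at most $2H$. Discard the first and the last of these intervals. Among the rest, select either those with even $k$ or those with odd $k$, so that the selected increments add up to at least $(\mu-4H)/2\ge\mu/4$. Let $f(0):=0$, let $f$ be constant on each unselected interval, and let $df=\pm dg$ on each selected interval $D_k$. We take the minus sign if and only if $f(kH)>0$. Then $|f|\le2H$ and $|\Delta_Af|\le\Delta_Ag$ for all $A$, which gives (i)--(iii). If $D_k$ is selected and $t\in D_{k-1}$, then $|f(t+2H)-f(t)|=\Delta_{D_k}g$. Hence $I_f(2H)\ge\mu H/4$. Since $I_f(2\tau)\le2I_f(\tau)$, we again get $I_f(H/8)\ge\mu H/64$.
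\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}, {\rm(b)$\Rightarrow$(a)}]
Suppose that $(\pi_n)$ is not $d$-regular, and let $h_n$ be a median of $\pi_n$. Then there is $\eps\in(0,1/2]$ such that, for every $\delta$, infinitely many $\pi_n$ violate (R1) or (R2) with $h=h_n$. Put $\delta_j:=1/(4j)$, and fix $u\in(1,1/R)$ with
$$\gamma:=uR-1+\eps(u-1)>0.$$

\emph{Step 1: construction.} We choose integers $8=i_1<i_2<\cdots$ and $n_1<n_2<\cdots$, and Lipschitz functions $f_i$ for $i\ge8$. We write $[f]_j:=(\<f\>^{(u)}_{\pi_{n_j}})^{1/u}$, which is a seminorm. Suppose that $i_j$ and the $f_i$ with $i<i_j$ are given. Choose $n_j$ such that $\pi_{n_j}$ violates (R1) or (R2) for $\delta_j$, and so large that $\sum_{i<i_j}[f_i]_j\le1/j$. This is possible because $u>1$ and these functions are Lipschitz. Next, choose $i_{j+1}$ with
$$4N(\pi_{n_j})\sum_{i\ge i_{j+1}}2^{-iR}\le1/j.$$
For $i_j\le i<i_{j+1}$, let $f_i:=2^{i(1-R)}f$, where $f$ is given by Lemma~\ref{lem:block} for $\pi_{n_j}$, $\delta_j$, and $H=2^{-i}$.

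Each $f_i$ satisfies $|f_i|\le2\cdot2^{-iR}$ and has total variation at most $2\cdot2^{i(1-R)}$. So, for any $\xi_i\in[0,1]$, the series $x:=\sum_i\xi_if_i$ converges uniformly. For $i_j\le i<i_{j+1}$, property (iii) gives
$$[f_i]_j^u\le2^{-i(R+\eps)(u-1)}\cdot2\cdot2^{i(1-R)}=2\cdot2^{-i\gamma}.$$
Hence $[x]_j\le2/j+2\sum_{i\ge i_j}2^{-i\gamma/u}\to0$. Since $u<1/R$, the function $x$ does not admit the roughness exponent $R$ along $(\pi_n)$. It remains to choose $(\xi_i)$ such that $x\in\cS_{R,p}$.

\emph{Step 2: statement {\rm(A)}.} The bounds on the supremum and the total variation of $f_i$ give $\var{f_i}v\le4\cdot2^{-i(R-1/v)}$. So $x$ has finite $v$-variation for all $v>1/R$. Now let the $\xi_i$ be independent and uniformly distributed on $[0,1]$. The map $Q_i(f):=I_f(2^{-i-3})$ is a seminorm, and property (iv) gives $Q_i(f_i)\ge2^{-iR+o(i)}$. When the other coefficients are fixed, any two values of $\xi_i$ for which $Q_i(x)\le i^{-2}Q_i(f_i)$ differ by at most $2i^{-2}$. This event therefore has probability at most $2i^{-2}$. By the Borel--Cantelli lemma, we can fix $(\xi_i)$ such that $I_x(2^{-m})\ge2^{-mR+o(m)}$. In particular, $x$ is non-constant. Lemma~\ref{lem:LI} and Theorem~\ref{thm:main}(c) now yield (A).

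\emph{Step 3: the estimates of order $p$.} By Theorem~\ref{thm:main}(a), $\limsup_mr_m(p)\le\lim_mr_m(1)=R$. For the lower bound, we estimate the $\ell^p$-norm $V_m(x)$ of the dyadic increments. Fix $j$, let $m\ge i_j$, and recall that $\kappa d=R-1/p$. The finitely many $f_i$ with $i<i_j$ are Lipschitz, so they satisfy $V_m(f_i)=O(2^{-m\kappa})$. For $i>m$, we have $V_m(f_i)\le4\cdot2^{m/p-iR}$, and these terms add up to $O(2^{-m\kappa d})$. For $i_j\le i\le m$, we use property (ii) and $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^\infty}^\kappa\|\cdot\|_{\ell^1}^{1/p}$ to get
$$V_m(f_i)\le\big(2\cdot2^{-iR-(m-i)(1-\delta_j)d}\big)^\kappa\big(2\cdot2^{i(1-R)}\big)^{1/p}
=2\cdot2^{-i\kappa d-(m-i)(1-\delta_j)\kappa d}\le2\cdot2^{-m(1-\delta_j)\kappa d}.$$
Altogether, $V_m(x)=O(m2^{-m(1-\delta_j)\kappa d})$, and so $\liminf_mr_m(p)\ge1/p+(1-\delta_j)\kappa d$. Letting $j\uparrow\infty$ gives $r_m(p)\to R$. Thus $x\in\cS_{R,p}$, and (b) fails.
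\end{proof}

\end{document}
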